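# MASS AND MIXING ANGLE RELATIONS AT A SINGLE UNIFIED SCALE FROM SPLIT SQUARK DOUBLETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the grand unified relations $m_b=m_\tau$, $m_d=3m_e$, $3m_s=m_\mu$, $\tan\theta_c=\sqrt{m_d/m_s}$ and $V_{cb}=\sqrt{m_c/m_t}$, which present data exclude if the squarks are degenerate. We show that in the minimal supersymmetric model they can all hold exactly at the unification scale, with the measured masses and mixings and with no trilinear soft terms. Only the squark doublets need be split, and their mass matrix is found in closed form. Within present errors one lighter doublet is enough. That solution has one parameter fewer than it has conditions, and the remaining condition is met when the top, bottom and tau Yukawa couplings unify.

## 1. Introduction

The Standard Model accommodates nine charged fermion masses and four quark mixing parameters without explaining any of them. Grand Unified Theories (GUTs) [1] relate some of these numbers at short distances, and the renormalization group turns such relations into statements that experiment can test.

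Arason, Castaño, Piard and Ramond [2] carried out this test for four well known relations. They found that Supersymmetry lets all four hold, to about 10%, at the scale where the gauge couplings meet. The agreement required a top quark of 190–200 GeV and $V_{cb}\simeq0.05$. Neither requirement has been met. The light quark masses have also become precise enough to exclude the relations among the first two families, under the usual assumptions about the superpartners [3].

We show here that the conclusion of Ref. [2] can be recovered with today's data, and in a stronger form:

- The four relations can hold exactly and simultaneously. So can the complete Yukawa texture from which they were abstracted.
- At the present level of accuracy, the four relations require only that one squark doublet be about half as heavy as the other sfermions.
- That spectrum predicts $m_b/m_d$. The prediction is right to 1.3%, about one standard deviation, when $y_t=y_b=y_\tau$ at the GUT scale.

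We specify the soft terms at the superpartner scale and do not propose a theory of their origin. All numbers below follow by hand from the displayed formulas and published inputs.

## 2. Models of the Yukawa Matrices

In $SU(5)$, a $\overline{\bf 5}$ of Higgs fields gives [4]

$$y_b=y_\tau. \tag{I}$$

Adding a $\bf 45$ leads to the Georgi–Jarlskog relations [5]

$$y_d=3y_e,\qquad 3y_s=y_\mu. \tag{II}$$

An older relation [6] ties the Cabibbo angle to the light quark masses,

$$\tan\theta_c=\sqrt{y_d/y_s}. \tag{III}$$

The $SO(10)$ model of Harvey, Ramond and Reiss [7] adds

$$V_{cb}=\sqrt{y_c/y_t}. \tag{IV}$$

All four follow approximately from the seven-parameter texture [7]

$$
Y_u=\begin{pmatrix}0&a_1&0\\a_1&0&a_2\\0&a_2&a_3\end{pmatrix},\quad
Y_d=\begin{pmatrix}0&b_1e^{i\phi}&0\\b_1e^{-i\phi}&b_2&0\\0&0&b_3\end{pmatrix},\quad
Y_e=\begin{pmatrix}0&b_1&0\\b_1&-3b_2&0\\0&0&b_3\end{pmatrix}. \tag{2.1}
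$$

It was soon clear that this texture makes $V_{cb}$ too large [8]. It also gives $|V_{ub}/V_{cb}|\simeq\sqrt{y_u/y_c}=0.044$, half the measured value.

The later literature takes account of superpartner loops enhanced by $\tan\beta$ [9]. Blažek, Raby and Pokorski [10] showed that these shift $V_{cb}$ as well as the masses. Ross and Serna [11] used them to satisfy (I) and (II) within the 10% errors of the time. They noted that their assumption of degenerate first and second family squarks prevented a simultaneous fit of all three mass ratios. Antusch and Spinrath [12] added the electroweak loops. The same degeneracy underlies the use of $y_\mu y_d/y_sy_e$ as a test of models [13], a test which (II) now fails badly [3].

The idea of repairing GUT relations with flavor dependent soft terms is not ours. It has been applied to $Y_d=Y_e^T$, using non-proportional trilinear terms or flavor mixing of the right-handed squarks [14]. Squark mass matrices have also been used to generate or correct quark masses and mixings [15]. To our knowledge, no earlier work satisfies (I)–(IV) together with present data, solves for the squark matrix in closed form, or identifies the one-doublet solution.

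## 3. The Renormalization Group and the Thresholds

We use the Standard Model below $M=10$ TeV and its minimal supersymmetric extension from $M$ to $M_G=2\times10^{16}$ GeV. Standard Model Yukawa couplings carry a bar. As in Ref. [2], GUT thresholds and right-handed neutrinos are left out. Our inputs at $M_Z$ are [3]

$$
\begin{aligned}
&\bar y_u=7.04(15)\times10^{-6},&&\bar y_c=3.56(6)\times10^{-3},&&\bar y_t=0.967(4),\\
&\bar y_d=1.54(2)\times10^{-5},&&\bar y_s=3.06(4)\times10^{-4},&&\bar y_b=1.630(9)\times10^{-2},\\
&\bar y_e=2.7771\times10^{-6},&&\bar y_\mu=5.8504\times10^{-4},&&\bar y_\tau=0.9938\times10^{-2},\\
&\theta_c=0.2270(8),&&V_{cb}=0.04193(41),&&|V_{ub}|=0.00370(8).
\end{aligned}
$$

Standard running [3,16] gives $\bar y_t\simeq0.85$ at 1 TeV. At $M$ it gives $\bar y_t\simeq0.77$ and $\bar y_\tau\simeq0.01018$. For the gauge couplings at $M$ we use the one-loop values $(g_1^2,g_2^2,g_3^2)=(0.224,0.392,0.912)$, so that $g'^2=0.135$.

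Ratios within a charge sector run only through the third family couplings. With $Q$ the running scale, define

$$I_0=\int_{M_Z}^{M}\frac{\bar y_t^2\,d\ln Q}{16\pi^2}=0.022,\qquad I_f=\int_M^{M_G}\frac{y_f^2\,d\ln Q}{16\pi^2}.$$

In going from $M_Z$ to $M_G$, one-loop running multiplies these ratios by the following factors [17]:

$$
\begin{aligned}
y_b/y_{d,s}&:\ e^{-\frac32I_0+I_t+3I_b},&\qquad y_\tau/y_{e,\mu}&:\ e^{3I_\tau},\\
y_t/y_{u,c}&:\ e^{\frac32I_0+3I_t+I_b},& V_{cb},V_{ub}&:\ e^{\frac32I_0-I_t-I_b}.
\end{aligned}\tag{3.1}
$$

The Cabibbo angle and the CP phase do not run appreciably.

We shall need the solution with $y_t=y_b=y_\tau$ at $M_G$ [18]. Let $u=\ln(Q/M)/8\pi^2$, which ends at $u_G=0.3587$. Then

$$
\begin{aligned}
d\ln y_t^2/du&=6y_t^2+y_b^2-\left(\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2\right),\\
d\ln y_b^2/du&=y_t^2+6y_b^2+y_\tau^2-\left(\tfrac{16}3g_3^2+3g_2^2+\tfrac7{15}g_1^2\right),\\
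d\ln y_\tau^2/du&=3y_b^2+4y_\tau^2-\left(3g_2^2+\tfrac95g_1^2\right),
\end{aligned}\tag{3.2}
$$

with $dg_i^{-2}/du=-(33/5,\,1,\,-3)$. The three gauge terms integrate to $(0.969,0.950,0.303)$ at $u_G/2$, and to $(1.770,1.724,0.662)$ at $u_G$.

The $y_f^2$ vary slowly, so we integrate them with the three-point weights $u_G(5,8,-1)/24$ for the first half of the range and $u_G(1,4,1)/6$ for the whole. Substitution shows that the following values satisfy all six integrated equations to better than 0.002.

| | $u=0$ | $u_G/2$ | $u_G$ | $I_f$ |
|---|---|---|---|---|
| $y_t^2$ | 0.593 | 0.419 | 0.292 | 0.0766 |
| $y_b^2$ | 0.538 | 0.392 | 0.292 | 0.0717 |
| $y_\tau^2$ | 0.247 | 0.283 | 0.292 | 0.0500 |

At the scale $M$ we set all trilinear terms to zero and take

$$\mu=M_1=M_2=-M_3=m,\qquad m_U^2=m_D^2=m_L^2=m_E^2=x_0m^2,\qquad m_Q^2=m^2X. \tag{3.3}$$

Here $X$ is a positive $3\times3$ matrix, and it is the only flavor structure in the soft terms. The relative sign of the gluino mass is the one favored in Ref. [11].

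We use the $\tan\beta$-enhanced one-loop corrections in Eqs. (2.1)–(2.8) of Ref. [12]. They involve the function

$$F(x,y)=\int_0^\infty\frac{s\,ds}{(s+1)(s+x)(s+y)}=\frac1{x-y}\left(\frac{x\ln x}{x-1}-\frac{y\ln y}{y-1}\right).$$

Since $m_D^2$ is proportional to the unit matrix, each row of $Y_d$ is simply rescaled in the basis where $X$ is diagonal. In any basis, therefore,

$$\bar Y_u=Y_u\sin\beta,\qquad \bar Y_d=k(X)\,Y_d\cos\beta,\qquad \bar Y_e=k_\ell\,Y_e\cos\beta, \tag{3.4}$$

where

$$
\begin{aligned}
k(x)&=1-\frac{\tan\beta}{16\pi^2}\Big[\big(\tfrac83g_3^2+\tfrac19g'^2\big)F(x,x_0)+\big(\tfrac32g_2^2+\tfrac16g'^2\big)F(x,1)+\tfrac13g'^2F(x_0,1)\Big],\\
k_\ell&=1-\frac{\tan\beta}{16\pi^2}\Big[\big(\tfrac32g_2^2+\tfrac12g'^2\big)F(x_0,1)-g'^2F(x_0,x_0)\Big].
\end{aligned}
$$

The relations involve only the ratio $\kappa(x)=k(x)/k_\ell$. On the unified solution, $\tan\beta/k_\ell\simeq y_\tau/\bar y_\tau=48.8$, and so

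$$\kappa(x)=1-0.309\,\Big\{2.446\,F(x,x_0)+0.135\,F(x_0,x_0)+0.611\,[F(x,1)-F(x_0,1)]\Big\}. \tag{3.5}$$

We choose $x_0=3$, which gives $k_\ell=0.947$ and $\tan\beta=46$. The integral form of $F$ shows that $\kappa$ is strictly increasing. It rises from $0.45$ at $x=0$ to $1.05$ as $x\to\infty$.

Below, "exactly" means that no mismatch with the central experimental values remains when Eqs. (3.1)–(3.4) are used. Higher order terms are discussed in Sec. 5.1.

## 4. Running the Relations with Degenerate Squarks

We first find what each relation demands of the threshold. For $i=d,s,b$, define at the scale $M$

$$\kappa_i=\frac{\bar y_i}{k_\ell\,y_i\cos\beta}.$$

We write $V$ and $V^0$ for the mixing matrices just below and just above $M$. Degenerate squarks give $\kappa_d=\kappa_s=\kappa_b$ and $V^0=V$.

### 4.1 Relations (I) and (II): $y_b=y_\tau$, $y_d=3y_e$, $3y_s=y_\mu$

Without thresholds, two-loop running gives the following values at $M_G$, essentially independent of $\tan\beta$ [3]:

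$$y_e/y_d=0.408(7),\qquad y_\mu/y_s=4.31(6),\qquad y_\mu y_d/y_sy_e=10.58(11).$$

Relations (II) thus require

$$\kappa_d=0.817(14),\qquad\kappa_s=0.696(10),\qquad\kappa_d/\kappa_s=1.176(12). \tag{4.1}$$

Degenerate squarks miss the last value by fourteen standard deviations.

Given (II) and Eq. (3.1), relation (I) is equivalent to

$$\frac{\kappa_b}{\kappa_d}=\left.\frac{3\bar y_b\bar y_e}{\bar y_\tau\bar y_d}\right|_{M_Z}e^{-\frac32I_0+I_t+3I_b-3I_\tau}=0.859(12)\;e^{I_t+3I_b-3I_\tau}. \tag{4.2}$$

We can check this against the two-loop results of Ref. [3] at $\tan\beta=10$, where $I_b$ and $I_\tau$ are negligible. Their value $y_c/y_t=2.87\times10^{-3}$ at $M_G$ implies $I_t=0.072$, and Eq. (4.2) then gives $0.923$. Their $y_\tau/y_b=1.330$ gives $3(0.408)/1.330=0.920$ directly.

On the unified solution of Sec. 3 the exponent is $0.142$, and

$$\kappa_b/\kappa_d=0.989(14),\qquad\kappa_b=0.808. \tag{4.3}$$

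When the third family couplings unify, the down and bottom quarks therefore need the *same* correction, and only the strange quark needs a different one.

### 4.2 Relation (III): $\tan\theta_c=\sqrt{y_d/y_s}$

Together with (II), this relation fixes the Cabibbo angle above threshold in terms of the lepton masses:

$$\tan\theta_c^0=3\sqrt{\bar y_e/\bar y_\mu}=0.2067,\qquad\theta_c^0=0.2038. \tag{4.4}$$

This is smaller than the measured angle by $0.023$.

### 4.3 Relation (IV): $V_{cb}=\sqrt{y_c/y_t}$

At $M_Z$ the ratio of the two sides is $0.691(9)$. By Eq. (3.1), relation (IV) requires

$$V_{cb}/V_{cb}^0=0.726\,e^{(I_t-I_b)/2}. \tag{4.5}$$

The first of Eqs. (3.2) gives $6I_t+I_b=0.885+\ln[y_t(M_G)/y_t(M)]$. If $y_t^2<4\pi$ at $M_G$, then $I_t<0.403$, and the right side of Eq. (4.5) is below $0.89$ for every $\tan\beta$. Running alone can no longer supply this relation.

On the unified solution the right side is $0.728$. Since $V_{cb}(M)=0.0433$, we need

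$$V_{cb}^0=0.0595. \tag{4.6}$$

## 5. Running the Relations with Split Squark Doublets

### 5.1 Relations (I)–(IV)

We work on the unified solution, in the basis where $Y_uY_u^\dagger$ is diagonal. Define

$$\mathcal H=V\,\mathrm{diag}(\bar y_i^2)\,V^\dagger,\qquad\mathcal H_0=V^0\,\mathrm{diag}(\bar y_i^2/\kappa_i^2)\,V^{0\dagger}.$$

The first matrix is measured. The second is $(k_\ell\cos\beta)^2Y_dY_d^\dagger$, and the relations prescribe its three eigenvalues and two of its angles. With $K=\kappa(X)$, the matching condition (3.4) reads

$$K\mathcal H_0K=\mathcal H. \tag{5.1}$$

Multiplying on both sides by $\mathcal H_0^{1/2}$ gives

$$\big(\mathcal H_0^{1/2}K\mathcal H_0^{1/2}\big)^2=\mathcal H_0^{1/2}\mathcal H\,\mathcal H_0^{1/2}.$$

A positive matrix has a unique positive square root. Hence Eq. (5.1) has exactly one positive solution,

$$K=\mathcal H_0^{-1/2}\big(\mathcal H_0^{1/2}\mathcal H\,\mathcal H_0^{1/2}\big)^{1/2}\mathcal H_0^{-1/2},\qquad m_Q^2=m^2\,\kappa^{-1}(K), \tag{5.2}$$

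where $\kappa^{-1}$ is the inverse function. This $K$ is the matrix geometric mean [19] of $\mathcal H_0^{-1}$ and $\mathcal H$.

*A given $\mathcal H_0$ can thus be reconciled with experiment by the spectrum (3.3) if and only if the eigenvalues of $K$ lie in the range of $\kappa$. The squark mass matrix is then unique.*

It remains to locate these eigenvalues. Those of $\mathcal H$ span six orders of magnitude, so we need an estimate that is insensitive to the hierarchy. For an arbitrary matrix $E$, consider the linear equation

$$\delta K\,\mathcal H_0K+K\mathcal H_0\,\delta K=E\,\mathcal H_0K+K\mathcal H_0E^\dagger. \tag{5.3}$$

Put $Z=K^{-1/2}\delta K\,K^{-1/2}$, $\tilde E=K^{-1/2}EK^{-1/2}$ and $G=K^{1/2}\mathcal H_0K^{1/2}$. The equation becomes $ZG+GZ=\tilde EG+G\tilde E^\dagger$. In the eigenbasis of $G$ its unique solution is

$$Z_{ij}=\frac{G_j\tilde E_{ij}+G_i\tilde E_{ji}^*}{G_i+G_j}.$$

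This is a weighted average, so $|Z_{ij}|^2\le|\tilde E_{ij}|^2+|\tilde E_{ji}|^2$. In the norm $\|Z\|^2=\mathrm{Tr}\,Z^\dagger Z$ we obtain

$$\|Z\|\le\sqrt2\,\|\tilde E\|, \tag{5.4}$$

whatever the quark masses.

Now hold $\mathcal H_0$ fixed and move $V$ continuously from $V^0$ to its measured value. At the start, the eigenvalues of $K$ are the $\kappa_i$. Along the path $d\mathcal H=[\Omega,\mathcal H]$ with $\Omega=dV\,V^\dagger$, so $dK$ obeys Eq. (5.3) with $E=\Omega K$. For an eigenvalue $\lambda$ of $K$ with unit eigenvector $v$, we have $d\ln\lambda=v^\dagger Zv$. Therefore

$$|d\ln\lambda|\le\sqrt{2\lambda_{\max}/\lambda_{\min}}\;\|\Omega\|. \tag{5.5}$$

Suppose that

$$0.67\le\kappa_i\le0.85,\qquad\int\|\Omega\|\le0.08. \tag{5.6}$$

As long as no $\ln\lambda$ has moved by $0.15$, we have $\lambda_{\max}/\lambda_{\min}<1.72$. Equation (5.5) then limits the total motion to $1.86\times0.08<0.15$, so the value $0.15$ is never reached. All eigenvalues end between $0.57$ and $0.99$, inside the range of $\kappa$.

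In the standard parametrization, changing one angle by $\Delta\theta$ contributes $\sqrt2\,|\Delta\theta|$ to the integral. Choose $V^0$ with the angles (4.4) and (4.6), and with the measured $\theta_{13}$ and phase. Then

$$\int\|\Omega\|=\sqrt2\,(0.023+0.016)<0.06 .$$

The $\kappa_i$ of Eqs. (4.1) and (4.3) also satisfy (5.6).

*The squark mass matrix (5.2) therefore exists, and it makes relations (I)–(IV) and $y_t=y_b$ hold exactly at $M_G$.*

This conclusion survives small higher order corrections. At the scale $M$, the matrix $Y_d$ is the only parameter that breaks the $U(3)$ symmetry of the right-handed down quarks. To any order, then, the matching has the form (3.4) with $K$ replaced by $K+E$, for some $E$ that need not be Hermitian. Corrections to the running and to the other sectors change the $\kappa_i$ and the angles slightly. Since Eq. (5.3) is uniquely solvable, the implicit function theorem shows that such changes only displace the solution. By Eq. (5.4), the mass hierarchy does not amplify the displacement.

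### 5.2 A Single Lighter Doublet

The solution just found adjusts one soft parameter for each condition. Equation (4.3) suggests that fewer will do. Let two doublets share the mass of all the other sfermions, and let the third lie along a real unit vector $n$ in the $(d,s,b)$ mass basis:

$$X=x_0-(x_0-x_1)\,nn^T.$$

Then

$$K^{-1}=\frac{1+\eta\,nn^T}{\kappa_0},\qquad\kappa_0=\kappa(x_0),\qquad1+\eta=\frac{\kappa(x_0)}{\kappa(x_1)}. \tag{5.7}$$

The columns of $Y_d\propto K^{-1}\mathrm{diag}(\bar y_i)$ are proportional to $\bar y_jc_j$, where $c_j=e_j+\eta\,n_jn$. Their scalar products are $c_i\cdot c_j=\delta_{ij}+\zeta n_in_j$, with $\zeta=(1+\eta)^2-1$.

Up to terms suppressed by $(m_d/m_s)^2$ and $(m_s/m_b)^2$, the matrix is diagonalized by orthogonalizing its columns in the order $b,s,d$. The length of $c_3$, the area spanned by $c_2$ and $c_3$, and the volume spanned by all three give

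$$\kappa_b=\frac{\kappa_0}{\sqrt{1+\zeta n_3^2}},\qquad\kappa_s\kappa_b=\frac{\kappa_0^2}{\sqrt{1+\zeta(1-n_1^2)}},\qquad\kappa_d\kappa_s\kappa_b=\frac{\kappa_0^3}{1+\eta}. \tag{5.8}$$

The heaviest left-handed state above threshold lies along $c_3$. The lightest is orthogonal to $c_2$ and $c_3$, so it lies along $Ke_1$:

$$b^0\propto e_3+\eta\,n_3n,\qquad d^0\propto e_1-\frac{\eta}{1+\eta}\,n_1n. \tag{5.9}$$

We now take

$$x_0=3,\qquad x_1=0.81,\qquad n=(-0.150,\ 0.985,\ 0.088). \tag{5.10}$$

The loop functions are

$$F(3,3)=0.2253,\quad F(3,1)=0.3240,\quad F(0.81,3)=0.3423,\quad F(0.81,1)=0.5351 .$$

Equation (3.5) gives $\kappa_0=0.820$ and $\kappa(x_1)=0.692$, so $\eta=0.185$. The normalized states are

$$d^0=(0.9997,\ 0.0231,\ 0.0021),\qquad b^0=(-0.0024,\ 0.0160,\ 0.9999).$$

Projecting them on the first two rows of $V$, and using Eq. (5.8), we find:

| | $\kappa_d$ | $\kappa_s$ | $\theta_c^0$ | $V_{cb}^0$ | $\kappa_b/\kappa_d$ |
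|---|---|---|---|---|---|
| Required (Sec. 4) | 0.817(14) | 0.696(10) | 0.2038 | 0.0595(5) | 0.989(14) |
| Spectrum (5.10) | 0.817 | 0.695 | 0.2038 | 0.0595 | 1.002 |

The first four columns fix $x_0$, $x_1$, $n_1$ and $n_3$, while $y_t=y_b$ fixes $\tan\beta$. The last column is a prediction, equivalent to a prediction of $m_b/m_d$. It exceeds the measured value by 1.3%.

The quoted error of 1.4% treats the errors on $\bar y_b$ and $\bar y_d$ as independent. We estimate a further 1% from the omitted Yukawa loops. Gauge loops of any order preserve the form (5.7), so they change the required $x_0$ and $x_1$ but leave the prediction essentially intact.

The agreement depends on $\tan\beta$ being large. At $\tan\beta=10$ the required value is $0.92$, and the same pattern fails by 8%.

In the up quark basis, $n$ has components of size $(0.076,\,0.996,\,0.046)$. The lighter doublet is therefore close to the one containing the left-handed charm squark. For $m=9$ TeV its mass is 8.1 TeV, and all the other sfermions lie at 15.6 TeV.

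### 5.3 Vacuum Stability and Flavor Violation

Repairing GUT relations with large trilinear terms tends to leave the vacuum only metastable [14]. Even without such terms, a large $\mu\tan\beta$ can produce deeper minima [20]. We therefore check the tree-level potential of the spectrum (5.10), taking $M_A^2=12m^2$.

Set $\mu=1$, neglect $M_Z$, and write $h=|H_u|$ and $d=|H_d|$. Dropping the non-negative sfermion $F$-terms,

$$\mathcal V\ge12\,(d\sin\beta-h\cos\beta)^2+\big(|H_u+J_d|^2-h^2\big)+\big(|H_d+J_u|^2-d^2\big)+\mathcal V_m+\mathcal V_D .$$

Here $J_d$ and $J_u$ are the sfermion bilinears in the Higgs $F$-terms, and $\mathcal V_m$ contains the sfermion masses. If $d\ge h/3$, the first term is at least $10d^2\ge h^2+d^2$, and $\mathcal V\ge0$.

For $d<h/3$, rotate $H_u$ into its neutral component. Split $\mathcal V_m=\mathcal V_1+\mathcal V_2$, where $\mathcal V_1$ contains the down squarks and charged sleptons.

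Let $j$ be the modulus of the component of $J_d$ that interferes with $H_u$. It involves only the fields in $\mathcal V_1$. No Yukawa coupling exceeds $0.77$, and $2\sqrt{x_0x_1}/0.77>4$. Hence $\mathcal V_1\ge4j$ and $\mathcal V_m\ge4|J_u|$.

Writing $z_+=\max(z,0)$, the two $F$-term brackets together with $\frac34\mathcal V_1+\frac14\mathcal V_m$ are at least

$$\big(j^2-2hj+3j\big)+\big(|J_u|^2-2d|J_u|+|J_u|\big)\ge-\big(h-\tfrac32\big)_+^2-\big(d-\tfrac12\big)_+^2\ge-\tfrac{10}9\big(h-\tfrac32\big)_+^2. \tag{5.11}$$

We still have $\mathcal V_D+\frac34\mathcal V_2$ at our disposal. The Cauchy–Schwarz inequality gives $\mathcal V_D\ge\frac12e^2\big[\sum(Y-T_3)|\varphi|^2\big]^2$, where $Y$ is hypercharge and $e^2=0.10$. Thus

$$\mathcal V_D\ge0.05\,\big(\tfrac89h^2-S\big)_+^2,\qquad S=|\tilde\nu|^2+\tfrac13|\tilde u_L|^2+\tfrac23|\tilde u^c|^2,$$

while $\frac34\mathcal V_2\ge1.8\,S$. We minimize the sum over $S\ge0$:

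- For $h\le4.5$ the minimum is at least $0.039h^4$. Since $h-\frac32\le h^2/6$, the negative term (5.11) is at most $0.031h^4$ in magnitude.
- For $h\ge4.5$ the minimum is $1.6h^2-16.2$. This exceeds $\frac{10}9(h-\frac32)^2$ at $h=4.5$ and grows faster thereafter.

So $\mathcal V\ge0$ in every direction of field space, and there is no deeper tree-level minimum at the superpartner scale.

The new flavor violation is confined to the left-handed squarks. The gluino box [21] generates $(\bar q_i\gamma^\mu P_Lq_j)^2$ with a coefficient of magnitude

$$|C_{ij}|=\frac{\alpha_s^2}{m^2}|n_in_j|^2\left|\int_0^\infty\frac{(x_0-x_1)^2\big(\frac{11}{36}s^2-\frac19s\big)\,ds}{(s+1)^2(s+x_0)^2(s+x_1)^2}\right|\le0.049\,\frac{\alpha_s^2}{m^2}|n_in_j|^2,$$

where $n$ is taken in the appropriate mass basis. For the bound we kept the larger of the two terms and used $(s+x_0)(s+x_1)\ge(s+1)^2$. For $m=9$ TeV, in units of TeV$^{-2}$:

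| | $K$ | $D$ | $B_d$ | $B_s$ |
|---|---|---|---|---|
| Upper bound on $C$ | $7\times10^{-8}$ | $2\times10^{-8}$ | $6\times10^{-10}$ | $3\times10^{-8}$ |
| Limit from $\Delta m$ [22] | $9.0\times10^{-7}$ | $5.6\times10^{-7}$ | $3.3\times10^{-6}$ | $7.6\times10^{-5}$ |

Boxes with electroweak gauginos have the same flavor factor and smaller couplings. The limit from $\epsilon_K$ is met because we have assumed $n$ to be real in the standard phase convention. A phase of order one is not guaranteed to be safe.

Unmixed stops at 15.6 TeV are in the range needed for the Higgs mass. Reference [23] quotes about 123.5 GeV for a degenerate spectrum at 10 TeV, with heavier stops required to reach 125 GeV. We have not recomputed the Higgs mass for our spectrum.

### 5.4 Other Mass Relations

The method of Sec. 5.1 also rescues the full texture (2.1). The up quark and charged lepton masses fix its six magnitudes. Its eigenvalues obey

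$$y_dy_s=y_ey_\mu,\qquad y_s-y_d=\tfrac13(y_\mu-y_e).$$

The factor 3 in (II) is thereby replaced by $2.894$, and

$$(\kappa_d,\kappa_s,\kappa_b)=(0.847,\ 0.671,\ 0.808).$$

As $\phi$ varies, $\theta_c^0$ covers the range $0.197\pm0.044$. We may choose $\phi$ so that (III) is exact, which gives $\theta_c^0=0.197$. The other angles are $\theta^0_{23}\simeq0.060$ and $\theta_{13}^0\simeq0.003$.

Take the path from $V^0$ to $V$ through $\theta_{13}=0$, where the CP phase can be changed at no cost. Then

$$\int\|\Omega\|\le\sqrt2\,(0.031+0.017+0.003+0.004)<0.08,$$

and the conditions (5.6) hold.

*With the squark matrix (5.2), the texture (2.1) reproduces all thirteen masses and mixing parameters, including $V_{ub}$ and the CP phase.*

This matrix is in general complex, and the checks of Sec. 5.3 apply only to the spectrum (5.10).

Not every relation can be arranged in this way. The determinant relation $y_dy_sy_b=y_ey_\mu y_\tau$ follows from (I) and (II), but the two geometric mean relations examined in Ref. [2] fail:

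- The ratio $y_uy_t/y_c^2$ is unaffected by $X$. By Eq. (3.1) it equals $0.75$ at $M_G$.
- Combined with (I) and (II), the relation $y_dy_b=y_s^2$ would require $27y_ey_\tau=y_\mu^2$. This is wrong by more than a factor of two.

The minimal $SU(5)$ relation $Y_d=Y_e^T$ is also out of reach. Equation (5.1) forces each $\kappa_i$ to lie between the extreme eigenvalues of $K$. That relation needs $\kappa_d=2.45$ and $\kappa_s=0.23$, both outside the range of Eq. (3.5).

## 6. Conclusion

We have asked whether the four relations of Ref. [2] can still hold at one unified scale, now that the top quark, $V_{cb}$ and the light quark masses are well measured. With degenerate squarks they cannot. Once the squark doublets are split they can hold exactly, as can the underlying texture, and the required mass matrix is given by Eq. (5.2).

Within present errors a much simpler spectrum suffices. One doublet, close to that of the charm quark, has about half the mass of the other sfermions, with $\tan\beta\simeq46$ and $\mu M_3<0$. Five adjusted parameters then satisfy six conditions: the five equalities in (I)–(IV), and $y_t=y_b$. The tree-level vacuum is stable, and the gluino contributions to meson mixing are at least an order of magnitude below the limits.

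We have not explained why one doublet should be lighter, or why its direction in flavor space should be real. Proton decay and cosmology depend on further details of the theory and have not been addressed. If these relations are the right ones and the soft terms have the form (3.3), the measured quark masses and mixings already determine the main features of the squark spectrum.
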